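\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Lip}{\textup{Lip}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Pathwise approximation of SDEs by a linear coupling\\ of Brownian bridge areas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flint and Lyons proved that the log-ODE scheme, run with Davie's substitutes for L\'evy area, converges in the Wasserstein metric at the rate $O(h^{1-2/\gamma-\eps})$. Here $h$ is the step-size, the drift is Lipschitz, and the diffusion vector fields are $\gamma$-Lipschitz and may be degenerate. We give a short self-contained proof which uses neither rough paths nor a Koml\'os--Major--Tusn\'ady theorem. The areas of the Brownian bridges are coupled with normal variables by an explicit linear formula. This formula does not involve the Brownian increments, so a summation by parts and Gronwall's lemma carry the coupling over to the SDE. The argument yields the better rate $O(h^{\alpha-\eps})$, where $\alpha=\min\{(\gamma-1)/2,1\}$.
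\end{abstract}

\noindent\textbf{Keywords.} Pathwise approximation of SDEs, Wasserstein metric, L\'evy area, Gaussian mixtures, log-ODE method.

\section{Introduction}

A numerical scheme that sees only the increments of a multidimensional Brownian motion cannot in general have strong order above $\frac12$ \cite{CC}. What it lacks is the L\'evy area, which is costly to sample. One remedy is to supply cheap substitutes for the areas, and to ask only that the output can be coupled closely with the true solution. Flint and Lyons \cite{FL} showed that such a coupling exists for a scheme of log-ODE type, with no non-degeneracy condition. In this paper we derive their theorem from the Fourier series of L\'evy area, Taylor's formula and the standard martingale inequalities.

Let $W$ be a standard Brownian motion in $\RR^d$, and let $x$ solve the Stratonovich equation
\begin{equation}\label{e-sde}
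dx_t=\sum_{k=1}^d V_k(x_t)\circ dW_k(t)+V_0(x_t)\,dt,\qquad t\in[0,1],\quad x_0\in\RR^q .
\end{equation}
Throughout, $V_0\in\Lip^1$ and $V=\{V_1,\dots,V_d\}\in\Lip^\gamma$ for some $\gamma>2$. These are Stein's classes: for an integer $n$ with $n<\gamma\le n+1$, a function is in $\Lip^\gamma$ if its derivatives of orders $0,\dots,n$ are bounded and the $n$th is $(\gamma-n)$-H\"older. In particular the drift is merely bounded and Lipschitz.

\subsection{The scheme and the main result}

Let $N\ge1$, $h=N^{-1}$ and $m=d(d-1)/2$. For $u,v\in\RR^d$ write $u\wedge v=(u_kv_l-u_lv_k)_{k<l}\in\RR^m$. The inputs of the scheme are independent variables
\begin{equation}\label{e-normal}
W^{(j)}\sim N(0,hI_d),\qquad z^{(j)}\sim N\big(0,\tfrac{h}{12}I_d\big),\qquad \lambda^{(j)}\sim N\big(0,\tfrac{h^2}{12}I_m\big),\qquad 0\le j<N,
\end{equation}
and the substitute for the $j$th area is $B^{(j)}=z^{(j)}\wedge W^{(j)}+\lambda^{(j)}$. Let $\exp(U)$ denote the time-one flow of a vector field $U$, and let $[V_k,V_l]=DV_l\,V_k-DV_k\,V_l$. The scheme starts at $x^h_0=x_0$ and continues by
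\begin{equation}\label{e-scheme}
x^h_{j+1}=\exp\Big(hV_0+\sum_k W^{(j)}_kV_k+\sum_{k<l}B^{(j)}_{kl}[V_k,V_l]\Big)(x^h_j).
\end{equation}
Let $\mu$ and $\nu$ be the laws of $\{x_{jh}\}_{j=1}^N$ and $\{x^h_j\}_{j=1}^N$. Their Wasserstein distance $\Ww_2(\mu,\nu)$ is the infimum of $\EE(\max_j|Y_j-Y'_j|^2)^{1/2}$ over all pairs $(Y,Y')$ with marginals $\mu$ and $\nu$.

\begin{Theorem}\label{t-main}
Let $\alpha=\min\{(\gamma-1)/2,1\}$ and $\eps>0$. For every $N$ there are independent variables as in \eqref{e-normal}, defined on the same probability space as $W$ and with $W^{(j)}=W((j+1)h)-W(jh)$, such that
\[
\EE\Big(\max_{1\le j\le N}|x_{jh}-x^h_j|^2\Big)^{1/2}\le Ch^{\alpha-\eps}.
\]
The constant $C$ depends only on $\eps,\gamma,d,q,\|V\|_{\Lip^\gamma}$ and $\|V_0\|_{\Lip^1}$.
\end{Theorem}

We have $\alpha>1-2/\gamma$: this is clear for $\gamma\ge3$, and otherwise $\alpha>\frac12>1-2/\gamma$. Applying Theorem \ref{t-main} with $\alpha-1+2/\gamma$ in place of $\eps$ gives the bound $Ch^{1-2/\gamma}$. As $h\le1$, the main result of \cite{FL} follows.

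\begin{Corollary}[{\cite[Theorem 1.1]{FL}}]\label{c-FL}
There is a constant $C$ such that $\Ww_2(\mu,\nu)\le Ch^{1-2/\gamma-\eps}$ for all $N$ and all $\eps>0$.
\end{Corollary}

Theorem \ref{t-main} improves on the order $\frac12$ for every $\gamma>2$, where Corollary \ref{c-FL} requires $\gamma>4$. It reaches every order below $1$ as soon as $\gamma\ge3$.

\begin{Remark}
The notation of \cite{FL} leaves implicit the dependence of $C$ on the dimensions and on $V_0$. Dependence on $V_0$ is unavoidable. For $N=d=1$, $x_0=0$, $V_1=(1,0)$ and $V_0(u)=(0,c\cos u_1)$, the means of $\mu$ and $\nu$ differ by a non-zero multiple of $c$.
\end{Remark}

\subsection{Previous research}

The variables $B^{(j)}$ are due to Davie \cite{D1}, following his earlier coupling schemes \cite{D2}. He inserted them in the Milstein scheme \cite{M} and obtained order one at fixed times, under a condition of H\"ormander type. His coupling extends the dyadic construction of Koml\'os, Major and Tusn\'ady \cite{KMT}.

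Flint and Lyons applied Davie's construction to the random walk of areas. They then lifted the coupled walks to rough paths of high level, compared the lifts through the iterated Baker--Campbell--Hausdorff formula, and concluded with the Lipschitz estimate for the It\^o map, the tail bounds of \cite{CLL} and the strong order of the log-ODE method \cite{GL}. The coupling of the walks was later established in every $L^p$ by Flint \cite{F}, using expansions of densities and Davie's theory of polynomial perturbations of normal laws. None of these results is used below.

We do borrow several ideas. L\'evy area is Gaussian given half of its Fourier coefficients, and Wiktorsson \cite{W} exploited this by replacing a conditional covariance with its mean; see also \cite{MR}. The use of dyadic blocks comes from \cite{KMT}. The equation $X+X^t=\Sigma-I$ in Section \ref{s-gauss} is the Lyapunov equation familiar from optimal transport between normal laws \cite{BJL}, and our solution of it is a dyadic form of Bony's paraproduct decomposition \cite{B}. The drift is handled by Gordin's method of martingale approximation \cite{G}. For elliptic noise, order $1-\eps$ for the Milstein scheme with Lipschitz drift is contained in the results of Gerencs\'er, Lampl and Ling \cite{GLL}.

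\subsection{Connections with the original proof}

The $j$th L\'evy area has the form $A^{(j)}=z^{(j)}\wedge W^{(j)}+K^{(j)}$, where $z^{(j)}$ is the time average of the $j$th Brownian bridge and $K^{(j)}$ is the area of that bridge. The couplings in \cite{FL,F} condition on the increments $W^{(j)}$ and alter both $z^{(j)}$ and $K^{(j)}$. The difference of the two walks is then an anticipating functional of the increments, and rough path theory is brought in to control its effect.

We keep $z^{(j)}$, which already has the required law, and replace only $K^{(j)}$. This has two consequences. First, the $K^{(j)}$ are Gaussian given a $\sigma$-algebra that determines the $z^{(j)}$, so the coupling is a problem of linear algebra. Second, the difference of the walks is independent of all the increments. It can therefore be revealed at time zero, after which its effect on the SDE is estimated by a martingale inequality.

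\subsection{Outline and notation of the paper}

Section \ref{s-gauss} constructs the linear coupling and Section \ref{s-area} applies it to L\'evy area. Section \ref{s-drift} contains a lemma which compensates for the low regularity of $V_0$. In Section \ref{s-milstein} both the solution and the scheme are reduced to Milstein recursions, and these are compared in Section \ref{s-proof}. Section \ref{s-end} mentions a variant and what remains open here.

\begin{Notation}
We fix $\eps>0$. The Euclidean and operator norms are written $|\cdot|$, and $\|\cdot\|_p$ is the $L^p$-norm. All $\sigma$-algebras are completed. Constants depend only on the quantities listed in Theorem \ref{t-main} and on any displayed subscript.

For random variables, $Y=O(h^a)$ means that $\|Y\|_p\le C_ph^a$ for \emph{every} $p<\infty$, uniformly in $h$ and in any indices or time parameters. By the inequalities of H\"older and Minkowski, such bounds may be multiplied and integrated.

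For a sequence $r=(r_j)_{j<N}$ put $S(r)=\max_{n\le N}|\sum_{j<n}r_j|$. The triangle inequality gives $S(r)=O(h^a)$ if $r_j=O(h^{a+1})$. For martingale differences and $p\ge2$, the Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{e-bdg}
\|S(r)\|_p\le C_p\Big(\sum_j\|r_j\|_p^2\Big)^{1/2}.
\end{equation}
Hence, for any filtration $(\Gg_j)$ such that $r_j$ is $\Gg_{j+1}$-measurable,
\begin{equation}\label{e-sum}
r_j=O(h^{a+1/2})\ \text{ and }\ \EE(r_j\mid\Gg_j)=O(h^{a+1})\quad\Longrightarrow\quad S(r)=O(h^a).
\end{equation}
\end{Notation}

\section{Coupling conditionally Gaussian random walks}\label{s-gauss}

This section shows that a Gaussian walk with random covariances stays within logarithmic distance of a standard Gaussian walk, which can be chosen independent of those covariances.

\begin{Proposition}\label{p-gauss}
Let $\Ee$ be a $\sigma$-algebra, and let $\Sigma_0,\dots,\Sigma_{N-1}$ be i.i.d.\ $\Ee$-measurable positive semi-definite $m\times m$ matrices with mean $I_m$ and finite moments of all orders. Suppose that, given $\Ee$, the vectors $\kappa_0,\dots,\kappa_{N-1}$ are independent with laws $N(0,\Sigma_j)$. Let $g'$ be a standard normal vector in $(\RR^m)^N$, independent of $\Ee\vee\sigma(\kappa)$.

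Then there is an $\Ee\vee\sigma(\kappa,g')$-measurable standard normal vector $g=(g_j)_{j<N}$, independent of $\Ee$, such that for all $p\ge2$ and $n\le N$,
\[
\Big\|\sum_{j<n}(\kappa_j-g_j)\Big\|_p\le C_p\log(2N).
\]
Here $C_p$ depends only on $p$, $m$ and the law of $\Sigma_0$.
\end{Proposition}

The vector $g$ is given by the following formula.

\begin{Lemma}\label{l-linear}
Let $\kappa\sim N(0,\Sigma)$ and $g'\sim N(0,I)$ be independent, and let $X$ be any matrix with $X+X^t=\Sigma-I$. Then $I+X$ is invertible, and
\[
g:=(I+X)^{-1}(\kappa+Xg')
\]
has law $N(0,I)$ and satisfies $\kappa-g=X(g-g')$.
\end{Lemma}
\begin{proof}
Invertibility follows from $\langle y,(I+X)y\rangle=\frac12\langle y,(I+\Sigma)y\rangle\ge\frac12|y|^2$. The centred Gaussian vector $\kappa+Xg'$ has covariance $\Sigma+XX^t=(I+X)(I+X)^t$, so $g\sim N(0,I)$. The last claim is a rearrangement of $(I+X)g=\kappa+Xg'$.
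\end{proof}

\begin{proof}[Proof of Proposition \ref{p-gauss}]
Let $L=\lceil\log_2N\rceil$. For $0\le\ell\le L$, an \emph{$\ell$-block} is a non-empty set of the form $\{j<N: k2^\ell\le j<(k+1)2^\ell\}$ with $k\ge0$ an integer. Let $P_\ell$ be the orthogonal projection of $(\RR^m)^N$ which averages a sequence over each $\ell$-block, and put $P_{L+1}=0$. Then $P_0=I$ and $P_{\ell+1}=P_{\ell+1}P_\ell$. With $Q$ the block diagonal matrix with entries $\Sigma_j-I_m$, define
\[
X=\frac12\sum_{\ell=0}^L(P_\ell-P_{\ell+1})\,Q\,(P_\ell+P_{\ell+1}).
\]
The symmetric part telescopes:
\[
X+X^t=\sum_{\ell=0}^L\big(P_\ell QP_\ell-P_{\ell+1}QP_{\ell+1}\big)=Q .
\]
We may therefore apply Lemma \ref{l-linear} conditionally on $\Ee$. The resulting vector $g$ has conditional law $N(0,I)$, so it is standard normal and independent of $\Ee$.

Fix $n$ and a unit vector $v\in\RR^m$. Let $f_j=v$ for $j<n$ and $f_j=0$ otherwise. Then
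\[
\Big\langle v,\sum_{j<n}(\kappa_j-g_j)\Big\rangle=\langle f,\kappa-g\rangle=\langle X^tf,g\rangle-\langle X^tf,g'\rangle .
\]
Given $\Ee$, each term on the right has law $N(0,|X^tf|^2)$. So it is enough to show that $|X^tf|$ has $L^p$-norm at most $C_p(L+1)$. Put $f^\ell=(P_\ell-P_{\ell+1})f$. Since $\frac12(P_\ell+P_{\ell+1})=\frac12(I+P_{\ell+1})P_\ell$,
\[
|X^tf|\le\sum_{\ell=0}^L|P_\ell Qf^\ell| .
\]
On each $\ell$-block, $f^\ell$ is a constant $cv$ with $|c|\le1$. Moreover $f^\ell$ vanishes outside at most two $\ell$-blocks. Indeed, for $\ell<L$ the sequence $f$ is constant on all the $(\ell+1)$-blocks but at most one, and for $\ell=L$ there is a single block. The restriction of $P_\ell Qf^\ell$ to one of these blocks $J$ has Euclidean norm at most
\[
(\#J)^{-1/2}\Big|\sum_{j\in J}(\Sigma_j-I_m)v\Big| .
\]
The summands are i.i.d.\ and centred, so by \eqref{e-bdg} this has $L^p$-norm at most $C_p$. Summing over $\ell$ finishes the proof.
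\end{proof}

\section{Coupling L\'evy area independently of the increments}\label{s-area}

From now on $W^{(j)}=W((j+1)h)-W(jh)$, and
\[
A^{(j)}=\frac12\int_{jh}^{(j+1)h}\big(W(t)-W(jh)\big)\wedge dW(t)
\]
is the $j$th L\'evy area. For $i\ge1$ introduce the Fourier coefficients
\[
\xi^{(j)}_i=\sqrt{\tfrac2h}\int_{jh}^{(j+1)h}\sin\tfrac{2\pi it}{h}\,dW(t),\qquad
\eta^{(j)}_i=-\sqrt{\tfrac2h}\int_{jh}^{(j+1)h}\cos\tfrac{2\pi it}{h}\,dW(t).
\]
The trigonometric system is an orthonormal basis. Hence the vectors $\xi^{(j)}_i$, $\eta^{(j)}_i$ and $h^{-1/2}W^{(j)}$ are independent with law $N(0,I_d)$, and those with $j<n$ determine $W$ on $[0,nh]$. The classical series for the area \cite{KPW,W}, which converges in $L^2$, reads
\begin{equation}\label{e-fourier}
A^{(j)}=z^{(j)}\wedge W^{(j)}+K^{(j)},\qquad
z^{(j)}:=\frac{\sqrt h}{\sqrt2\,\pi}\sum_{i\ge1}\frac{\xi^{(j)}_i}{i},\qquad
K^{(j)}:=\frac{h}{2\pi}\sum_{i\ge1}\frac{\xi^{(j)}_i\wedge\eta^{(j)}_i}{i}.
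\end{equation}

Let $g'$ be a standard normal vector in $(\RR^m)^N$ independent of $W$; Remark \ref{r-space} explains how to do without this extra randomness. Let $\Ff_0$ be generated by $g'$ and all the $\xi^{(j)}_i,\eta^{(j)}_i$, and set
\[
\Ff_n=\Ff_0\vee\sigma\big(W^{(j)}:j<n\big).
\]
Then $x_{nh}$ is $\Ff_n$-measurable and $W^{(n)}$ is independent of $\Ff_n$.

\begin{Proposition}\label{p-area}
Let $z^{(j)}$ be as in \eqref{e-fourier}. There are $\Ff_0$-measurable variables $\lambda^{(j)}$ such that the $W^{(j)},z^{(j)},\lambda^{(j)}$ are independent with the laws \eqref{e-normal}, and such that the sums
\[
\Delta_n:=\sum_{j<n}\big(A^{(j)}-B^{(j)}\big)
\]
are $\Ff_0$-measurable and satisfy $\max_{n\le N}|\Delta_n|=O(h^{1-\eps})$.
\end{Proposition}
\begin{proof}
If $d=1$ there are no areas, so assume $d\ge2$. Let $\Ee$ be generated by all the $\xi^{(j)}_i$, and let $\Lambda(\xi)$ be the matrix of $\eta\mapsto\xi\wedge\eta$. Given $\Ee$, the vectors $\kappa_j=\sqrt{12}\,h^{-1}K^{(j)}$ are independent centred Gaussians with covariances
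\[
\Sigma_j=\frac{3}{\pi^2}\sum_{i\ge1}i^{-2}\Lambda(\xi^{(j)}_i)\Lambda(\xi^{(j)}_i)^t .
\]
These matrices are i.i.d.\ and their law does not depend on $h$. They have all moments by Minkowski's inequality. For independent standard normal $\xi,\eta$ the vector $\xi\wedge\eta$ has covariance $2I_m$, and $\sum i^{-2}=\pi^2/6$, so $\EE\Sigma_j=I_m$.

Take $g$ from Proposition \ref{p-gauss} and set $\lambda^{(j)}=hg_j/\sqrt{12}$. The $z^{(j)}$ are i.i.d.\ $N(0,\frac h{12}I_d)$ and $\Ee$-measurable, so they are independent of $g$. Both $z$ and $g$ are $\Ff_0$-measurable, so together they are independent of the increments. This gives the joint law \eqref{e-normal}.

Next, $A^{(j)}-B^{(j)}=K^{(j)}-\lambda^{(j)}=h(\kappa_j-g_j)/\sqrt{12}$. Hence $\Delta_n$ is $\Ff_0$-measurable, and
\begin{equation}\label{e-log}
\|\Delta_n\|_p\le C_ph\log(2N).
\end{equation}
Bounding a maximum of $p$th powers by their sum gives $\|\max_n|\Delta_n|\|_p\le C_pN^{1/p}h\log(2N)$. This is at most $C_ph^{1-\eps}$ for $p>1/\eps$, and therefore for all $p$.
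\end{proof}

The bound \eqref{e-log} recovers the main theorem of \cite{F}. What is new, and what Section \ref{s-proof} relies on, is that $\Delta$ is $\Ff_0$-measurable.

\begin{Remark}\label{r-space}
We used only that $g'$ is $\Ff_0$-measurable and independent of $\Ee\vee\sigma(\kappa)$. Given $\Ee$, the coordinates of $\kappa$ are $mN$ linear functionals of the infinite standard normal family $(\eta^{(j)}_i)$. The Gram--Schmidt process produces, $\Ee$-measurably, $mN$ orthonormal functionals orthogonal to these, and they can serve as $g'$. With this choice all the variables \eqref{e-normal} are functions of $W$, so the probability space need not be enlarged.
\end{Remark}

\section{An estimate for Lipschitz drift}\label{s-drift}

Write $V(u)w=\sum_kw_kV_k(u)$. The drift will contribute sums of $N$ increments of a Lipschitz function, each of size $\sqrt h$ and not centred. We show that these increments agree with a telescoping sequence, up to terms covered by \eqref{e-sum}.

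\begin{Lemma}\label{l-drift}
Let $(u_j)$ be adapted to a filtration $(\Gg_j)$, and let $s\in[0,1]$. Suppose that $w_j\sim N(0,hI_d)$ and $v_j\sim N(0,shI_d)$ are each $\Gg_{j+1}$-measurable and independent of $\Gg_j$, and that
\[
u_{j+1}=u_j+V(u_j)w_j+O(h).
\]
For $f\in\Lip^1$ put $r_j=f(u_j+V(u_j)v_j)-f(u_j)$. Then $S(r)=O(1)$, uniformly in $s$ and over bounded sets of $f$ in $\Lip^1$.
\end{Lemma}
\begin{proof}
Let $\Gamma_t=N(0,tI_d)$, so that $\Gamma_0$ is the unit mass at $0$. We first find a signed measure $\tau$ on $\RR^d$ with
\begin{equation}\label{e-poisson}
\tau*(\Gamma_1-\Gamma_0)=\Gamma_s-\Gamma_0,\qquad\int(1+|y|)\,|\tau|(dy)\le C .
\end{equation}
In the Fourier variable $\omega$, put $\theta=|\omega|^2/2$, so that $\Gamma_t$ has transform $e^{-t\theta}$. The function $\theta/(e^\theta-1)$ is a Schwartz function of $\omega$, hence the transform of a Schwartz function $\psi$. The identity
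\[
\frac{1-e^{-s\theta}}{1-e^{-\theta}}=1-e^{-s\theta}+\frac{\theta}{e^\theta-1}\int_0^se^{-t\theta}\,dt
\]
shows that $\tau=\Gamma_0-\Gamma_s+\int_0^s\psi*\Gamma_t\,dt$ satisfies \eqref{e-poisson}.

Now set $\phi(u)=\int f(u+\sqrt h\,V(u)y)\,\tau(dy)$. By \eqref{e-poisson}, $\phi$ is bounded and Lipschitz, uniformly in $h$ and $s$. Since $V(u_{j+1})-V(u_j)=O(h^{1/2})$,
\[
\phi(u_{j+1})=\int f\big(u_j+V(u_j)(w_j+\sqrt h\,y)\big)\,\tau(dy)+O(h).
\]
Conditioning on $\Gg_j$ and using \eqref{e-poisson} again,
\begin{align*}
\EE\big(\phi(u_{j+1})-\phi(u_j)\mid\Gg_j\big)
&=\int f\big(u_j+\sqrt h\,V(u_j)y\big)\,(\Gamma_s-\Gamma_0)(dy)+O(h)\\
&=\EE(r_j\mid\Gg_j)+O(h).
\end{align*}
Thus $\rho_j=r_j-\phi(u_{j+1})+\phi(u_j)$ is $O(h^{1/2})$ and has conditional mean $O(h)$. By \eqref{e-sum}, $S(\rho)=O(1)$. Finally $S(r)\le S(\rho)+2\sup|\phi|$.
\end{proof}

\section{Reduction to Milstein recursions}\label{s-milstein}

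For $v,w\in\RR^d$ and $a\in\RR^m$ define
\[
G(u)(v,w)=\sum_{k,l}v_kw_l\,DV_l(u)V_k(u),\qquad F(u)a=\sum_{k<l}a_{kl}[V_k,V_l](u),
\]
and let
\[
M(u,w,a)=hV_0(u)+V(u)w+\tfrac12G(u)(w,w)+F(u)a
\]
be the Milstein increment. Since $2\alpha=\min\{\gamma-1,2\}\in(1,2]$, both $F$ and $G$ belong to $\Lip^{2\alpha}$. For $f=F$ or $f=G$, Taylor's formula therefore gives
\begin{equation}\label{e-taylor}
f(u')=f(u)+Df(u)V(u)v+O(h^\alpha)
\end{equation}
whenever $v=O(h^{1/2})$ and $u'=u+V(u)v+O(h)$. For $f=V\in\Lip^2$ the same holds with error $O(h)$.

\begin{Lemma}\label{l-milstein}
The remainders
\[
r_j=x_{(j+1)h}-x_{jh}-M(x_{jh},W^{(j)},A^{(j)}),\qquad
r'_j=x^h_{j+1}-x^h_j-M(x^h_j,W^{(j)},B^{(j)})
\]
satisfy $S(r)=O(h)$ and $S(r')=O(h^\alpha)$.
\end{Lemma}

Each claim concerns one process alone, so each is proved in the natural filtration of that process.

\begin{proof}
\emph{The solution.} Let $\Gg_j=\sigma(W(t):t\le jh)$. The It\^o form of \eqref{e-sde} is $dx=V(x)\,dW+b(x)\,dt$, where $b=V_0+\frac12\sum_kDV_k\,V_k\in\Lip^1$. Fix $j$, let $t\in[jh,(j+1)h]$, and write $u=x_{jh}$ and $v(t)=W(t)-W(jh)$. The Burkholder--Davis--Gundy inequality gives first $x_t-u=O(h^{1/2})$ and then
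\begin{equation}\label{e-euler}
x_t=u+V(u)v(t)+O(h).
\end{equation}
Applying \eqref{e-taylor} to $V$, and taking all integrals over $[jh,(j+1)h]$, we obtain
\[
\int V(x_t)\,dW(t)=V(u)W^{(j)}+\int G(u)\big(v(t),dW(t)\big)+H_j .
\]
Here $H_j$ is the It\^o integral of an $O(h)$ integrand, so it is a martingale difference of size $O(h^{3/2})$. Extending $A^{(j)}_{kl}$ antisymmetrically, we have $\int v_k\,dW_l=\frac12(W^{(j)}_kW^{(j)}_l-\delta_{kl}h)+A^{(j)}_{kl}$. Hence
\[
\int G(u)\big(v(t),dW(t)\big)=\tfrac12G(u)(W^{(j)},W^{(j)})+F(u)A^{(j)}-h\big(b(u)-V_0(u)\big).
\]
It follows that $r_j=H_j+\int(b(x_t)-b(u))\,dt$, and by \eqref{e-euler},
\[
r_j=H_j+h\int_0^1\Big[b\big(u+V(u)v(jh+sh)\big)-b(u)\Big]ds+O(h^2).
\]
We have $S(H)=O(h)$ by \eqref{e-sum}. For each $s$, Lemma \ref{l-drift} applies to the square bracket, with $w_j=W^{(j)}$. Integrating over $s$ gives $S(r)=O(h)$.

\smallskip
\emph{The scheme.} Now let $\Gg_j=\sigma(W^{(i)},z^{(i)},\lambda^{(i)}:i<j)$. Fix $j$ and write $u=x^h_j$, $w=W^{(j)}$ and $a=B^{(j)}=O(h)$. Then $x^h_{j+1}=y_1$, where
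\[
\dot y_s=V(y_s)w+Z(y_s),\qquad y_0=u,\qquad Z=hV_0+F(\cdot)a .
\]
The field $Z$ has $\Lip^1$-norm $O(h)$. So $y_s-u=O(h^{1/2})$, and then $y_s=u+sV(u)w+O(h)$. The derivative of $V(y_s)w$ in $s$ is $G(y_s)(w,w)+D(Vw)(y_s)Z(y_s)$. An integration by parts therefore gives
\[
y_1-u=V(u)w+\int_0^1(1-s)\Big[G(y_s)(w,w)+D(Vw)(y_s)Z(y_s)\Big]ds+\int_0^1Z(y_s)\,ds .
\]
Expand $G(y_s)$ and $F(y_s)$ by \eqref{e-taylor}. In the term $D(Vw)Z$ replace $y_s$ by $u$, and in the term $hV_0$ replace $y_s$ by $u+sV(u)w$; both changes cost $O(h^2)$. The result is
\[
r'_j=H'_j+h\int_0^1\Big[V_0\big(u+sV(u)w\big)-V_0(u)\Big]ds+O(h^{1+\alpha}),
\]
where
\[
H'_j=\tfrac16\big(DG(u)V(u)w\big)(w,w)+\tfrac12D(Vw)(u)Z(u)+\tfrac12\big(DF(u)V(u)w\big)a=O(h^{3/2}).
\]
For fixed $u$ and $a$, the expression $H'_j$ is odd in $w$. The pair $(w,a)$ is independent of $\Gg_j$. It has the same law as $(-w,a)$, because changing the signs of $W^{(j)}$ and $z^{(j)}$ leaves $B^{(j)}$ unchanged. So $H'_j$ is a martingale difference and $S(H')=O(h)$. Lemma \ref{l-drift} applies to the square bracket with $w_j=W^{(j)}$ and $v_j=sW^{(j)}\sim N(0,s^2hI_d)$. Altogether $S(r')=O(h^\alpha)$.
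\end{proof}

\section{Comparison of the solution with the scheme}\label{s-proof}

We run the scheme with the variables of Proposition \ref{p-area}. The first step is to show that exchanging $A^{(j)}$ for $B^{(j)}$ along the true solution has little effect.

\begin{Lemma}\label{l-parts}
The sequence $r''_j=F(x_{jh})(A^{(j)}-B^{(j)})$ satisfies $S(r'')=O(h^{\alpha-\eps})$.
\end{Lemma}
\begin{proof}
Summation by parts gives
\[
\sum_{j<n}r''_j=F(x_{nh})\Delta_n-\sum_{j<n}\rho_j,\qquad \rho_j=\big(F(x_{(j+1)h})-F(x_{jh})\big)\Delta_{j+1}.
\]
The maximum over $n$ of the first term is $O(h^{1-\eps})$, since $F$ is bounded. By \eqref{e-taylor} and \eqref{e-euler},
\[
\rho_j=\big(DF(x_{jh})V(x_{jh})W^{(j)}\big)\Delta_{j+1}+O(h^{1+\alpha-\eps}).
\]
The leading term is $O(h^{3/2-\eps})$. It has conditional mean zero given $\Ff_j$, because $x_{jh}$ and $\Delta_{j+1}$ are $\Ff_j$-measurable and $W^{(j)}$ is independent of $\Ff_j$. So \eqref{e-sum} gives $S(\rho)=O(h^{\alpha-\eps})$.
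\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
The error $\delta_n=x_{nh}-x^h_n$ is $\Ff_n$-measurable, and
\[
\delta_n=\sum_{j<n}\Big[M(x_{jh},W^{(j)},B^{(j)})-M(x^h_j,W^{(j)},B^{(j)})\Big]+\sum_{j<n}(r_j-r'_j+r''_j).
\]
By Lemmas \ref{l-milstein} and \ref{l-parts}, $R:=S(r-r'+r'')=O(h^{\alpha-\eps})$. The square bracket equals $(V(x_{jh})-V(x^h_j))W^{(j)}+\theta_j$, where the first term is an $(\Ff_j)$-martingale difference and
\[
|\theta_j|\le C|\delta_j|\big(h+|W^{(j)}|^2+|z^{(j)}||W^{(j)}|+|\lambda^{(j)}|\big).
\]
In terms of the $\Ff_0$-measurable weights $c_j=h+|z^{(j)}|^2+h^{-1}|\lambda^{(j)}|^2$, this gives
\[
\EE\big(|\theta_j|^2\mid\Ff_j\big)\le Chc_j|\delta_j|^2 .
\]
Set $U_n=\EE(\max_{i\le n}|\delta_i|^2\mid\Ff_0)$. Conditionally on $\Ff_0$, apply Doob's inequality to the martingale part, and use $(\sum_{j<n}|\theta_j|)^2\le h^{-1}\sum_{j<n}|\theta_j|^2$ for the rest. Since $h\le c_j$, we find a constant $C_1$ such that
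\[
U_n\le3\,\EE(R^2\mid\Ff_0)+C_1\sum_{j<n}c_jU_j,\qquad n\le N .
\]
The discrete Gronwall lemma gives $U_N\le3\,\EE(R^2\mid\Ff_0)\exp(C_1\sum_jc_j)$. By the Cauchy--Schwarz inequality,
\[
\EE\Big(\max_{n\le N}|\delta_n|^2\Big)\le3\|R\|_4^2\,\Big(\EE\exp\Big(2C_1\sum_jc_j\Big)\Big)^{1/2}.
\]
Now $\sum_jc_j=1+\frac h{12}\chi$, where $\chi$ is chi-squared with $N(d+m)$ degrees of freedom. If $h\le1/C_1$, the last expectation equals $e^{2C_1}(1-C_1h/3)^{-(d+m)/(2h)}$. This is bounded uniformly in $h$, and the theorem follows.

If $h>1/C_1$, then both sequences take fewer than $C_1$ steps, each of size $O(h^{1/2})$. The error is then bounded in $L^2$ by a constant, and it suffices to increase $C$.
\end{proof}

\section{Concluding remarks}\label{s-end}

\subsection{The Milstein form of the scheme}

Section \ref{s-proof} uses the flow \eqref{e-scheme} only through adaptedness, the size of its steps and the bound on $S(r')$. Theorem \ref{t-main} therefore also holds, with the same coupling, for the explicit recursion $u_{j+1}=u_j+M(u_j,W^{(j)},B^{(j)})$, for which $r'=0$. This is the Stratonovich form of Davie's scheme \cite{D1}.

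\subsection{Sharpness}

Davie \cite{D1} showed, for the equation defining L\'evy area, that no coupling can make the maximal error smaller in order than $h\log(1/h)$; see also \cite[Proposition 7.1]{FL}. We have not tried to replace $h^{-\eps}$ by the best power of the logarithm. Nor do we claim that the exponent $(\gamma-1)/2$ is optimal when $2<\gamma<3$.

\end{document}
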